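\documentclass[reqno]{amsart}
\usepackage{amssymb, enumitem, url, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Higher moments in the generalised divisor problem]{On higher moments in the generalised Dirichlet divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalised Dirichlet divisor problem, moments, large values, Riemann zeta-function.}
\subjclass[2020]{Primary 11N37; Secondary 11M06, 11L07}

\begin{document}

\begin{abstract}
Let $\Delta_k(x)$ be the error term in the generalised divisor problem. For every $k \ge 3$ we show that the $p$th absolute moment of $\Delta_k(x)$ has exactly the conjectured order when $2 \le p < 2k/(k - 10/7)$, and for $k \ge 4$ we sharpen the bounds for all higher moments. In particular, we obtain asymptotic formulae for the third moments of $\Delta_3(x)$ and $\Delta_4(x)$. The proofs combine a new fourth moment estimate with the Lindel\"of bound, which follows from the recently announced proof of the Riemann Hypothesis.
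\end{abstract}

\maketitle

\section{Introduction}
Let $d_k(n)$ be the $n$th Dirichlet coefficient of $\zeta^k(s)$, and put
\[
\Delta_k(x) := \sum_{n \le x}d_k(n) - \operatorname*{Res}_{s = 1}\zeta^k(s)\frac{x^s}{s}.
\]
The size of $\Delta_k(x)$ is measured by the least exponents $\alpha_k$ and $\beta_k(p)$ for which
\[
\Delta_k(x) \ll_\eps x^{\alpha_k + \eps}
\]
and
\[
\|\Delta_k(x)\|_p := \left(\frac1x\int_1^x|\Delta_k(y)|^p\dd y\right)^{1/p} \ll_\eps x^{\beta_k(p) + \eps}
\]
hold for every $\eps > 0$. The exponent $\beta_k(p)$ is non-decreasing in $p$ and tends to $\alpha_k$ as $p \to \infty$, and $\beta_k(2) \ge 1/2 - 1/(2k)$ by \cite[Ch.\ 12]{Tit86}. The central conjecture $\alpha_k = 1/2 - 1/(2k)$ is therefore the assertion that
\begin{equation}\label{conjecture}
\beta_k(p) = \frac12 - \frac1{2k}
\end{equation}
for every $p \ge 2$.

Until recently, all bounds for large $k$ had the shape $\alpha_k \le 1 - Dk^{-2/3}$. After work of Karatsuba \cite{Kar72}, Ivi\'c and Ouellet \cite{IO89}, Kolpakova \cite{Kol11} and Heath-Brown \cite{HB17}, Bellotti and Yang \cite{BY23} proved that
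\[
\alpha_k \le 1 - 1.224(k - 8.37)^{-2/3},\qquad \beta_k(2) \le 1 - 1.421(k - 4.18)^{-2/3}
\]
for $k \ge 30$ and $k \ge 15$ respectively, and that $D = 1.889$ is admissible for large $k$.

These bounds were superseded in 2026. The zero-free half-plane of \cite{Ope26} implies $\alpha_k \le 7/8$ for all $k$. Shortly afterwards Alp\"oge \cite{Alp26} announced a proof of the Riemann Hypothesis, developed with Claude and verified in Lean (see \cite{Lea26}, and \cite{Ban26} for an exposition). The Lindel\"of Hypothesis follows, and with it \cite[Thm.\ 13.4]{Tit86}
\begin{equation}\label{known}
\alpha_k \le \frac12,\qquad \beta_k(2) = \frac12 - \frac1{2k},
\end{equation}
as well as Tong's asymptotic formula for the mean square \cite{Ton56}.

Thus \eqref{conjecture} is now a problem about $p > 2$, and it is not known to follow from the Riemann Hypothesis. Interpolating in \eqref{known} gives only $\beta_k(p) \le 1/2 - 1/(pk)$. Heath-Brown \cite{HB92} proved \eqref{conjecture} for $k = 3$ and $p \le 3$. For general $k$, the Lindel\"of bound and a trivial estimate of the Voronoi series (the case $B = 1$ of Theorem \ref{general} below) give
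\begin{equation}\label{baseline}
\beta_k(p) \le \frac12 - \min\left\{\frac1{2k}, \frac1{p(k - 1)}\right\},
\end{equation}
and hence \eqref{conjecture} for $p \le 2k/(k - 1)$. We know of no longer range in the literature for any $k \ge 3$.

In this article we extend the range for every $k \ge 3$, and evaluate the moments asymptotically inside it. For $k \ge 4$ our result improves \eqref{baseline} at every finite $p > 2k/(k - 1)$, the values between $p_k$ and $4$ being covered by H\"older's inequality.

\begin{theorem}\label{main}
Let $k \ge 3$ be a fixed integer. Put $p_3 = 4$, and $p_k = 2k/(k - 10/7)$ for $k \ge 4$. Then \eqref{conjecture} holds for $2 \le p \le p_k$, and for $2 \le p < p_k$ there is a constant $C_{k, p} > 0$ such that
\begin{equation}\label{asymptotic}
\|\Delta_k(x)\|_p \sim C_{k, p}\,x^{1/2 - 1/(2k)}.
\end{equation}
Furthermore, for $k \ge 4$ and $4 \le p < \infty$,
\begin{equation}\label{large_p}
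\beta_k(p) \le \frac12 - \frac1{p(k - 3/2)}.
\end{equation}
\end{theorem}

We use \cite{Alp26} only through the Lindel\"of bound (Lemma \ref{lindelof}). A reader who prefers not to rely on it may regard our results as consequences of the Lindel\"of Hypothesis. This input is unavoidable, since \eqref{known} for all $k$ implies that hypothesis.

The proof treats each dyadic piece of Perron's integral separately. Fix a smooth non-increasing function $\Omega$ on $[0, \infty)$, equal to $1$ on $[0, 1]$ and to $0$ on $[2, \infty)$, and let $\omega(t) := \Omega(t) - \Omega(2t)$. For large $X$ and $X^{3/(4k)} \le T \le X$, define
\[
F_T(v) := T^{1/2}\int_0^\infty\omega\Big(\frac tT\Big)\zeta^k(\tfrac12 + it)\frac{e^{itv}}{\frac12 + it}\dd t,\qquad I_p := \int_{\log X}^{\log 2X}|F_T(v)|^p\dd v,
\]
and $N := \max\{1, T^k/X\}$. In essence, $F_T$ is the part $n \asymp N$ of the Voronoi series, normalised so that $I_2 \ll_\eps N^\eps$.

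\begin{theorem}\label{general}
Let $k \ge 3$ and $B \ge 2/k$, and suppose that $I_4 \ll_\eps N^{B + \eps}$ uniformly in $X$ and $T$. Then \eqref{conjecture} holds for $2 \le p \le 2k/(k - 1/B)$, and \eqref{asymptotic} holds for $2 \le p < 2k/(k - 1/B)$.
\end{theorem}

Our main task is to reduce $B$ below its trivial value $1$, by an amount which does not shrink as $k$ grows.

\begin{theorem}\label{fourth}
For every fixed $k \ge 3$ we have
\[
I_4 \ll_\eps N^\eps\min\{N^{7/10}, (TN)^{2/5}, T\}.
\]
If $k = 3$, then also $I_4 \ll_\eps N^{2/3 + \eps}$.
\end{theorem}

The idea is to factor the Voronoi sum and to regard one factor as a Fourier multiplier. By the Lindel\"of bound this multiplier is almost bounded on $L^2$. If $F_T$ is concentrated on a small set, the other factor must then be concentrated on a union of curved arithmetic progressions, and van der Corput's method limits how far this can happen.

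\subsection{Third moments and the pointwise conjecture}
Tsang \cite{Tsa92} evaluated the third moment of $\Delta_2(x)$. Since $p_3 = 4$ and $p_4 = 28/9$ both exceed $3$, we can treat the next two cases.

\begin{corollary}\label{third}
For $k = 3$ and $k = 4$,
\[
\int_1^x\Delta_k^3(y)\dd y \sim \frac{3\cos((k - 3)\pi/4)}{2\pi^3(5k - 3)\sqrt k}\,S_k\,x^{(5k - 3)/(2k)},
\]
where
\[
S_k := \sum_{n_1^{1/k} + n_2^{1/k} = n_3^{1/k}}\frac{d_k(n_1)d_k(n_2)d_k(n_3)}{(n_1n_2n_3)^{1/2 + 1/(2k)}} < \infty.
\]
\end{corollary}

Our results fall well short of the full conjecture. We have $p_k \to 2$ as $k \to \infty$, and we do not improve the pointwise bound in \eqref{known}. What \eqref{large_p} does show is that values near that bound are rare: for $k \ge 4$, the set of $y \le x$ with $|\Delta_k(y)| > x^{1/2 - \delta}$ has measure $O_\eps(x^{1 - 2/(2k - 3) + 4\delta + \eps})$.

\section{Background and useful lemmas}
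Throughout, $k \ge 3$ is fixed, $\theta := k/(k - 1) \in (1, 2)$ and $e(z) := e^{2\pi iz}$. The letter $A$ denotes an arbitrarily large constant, and implied constants may depend on $k$, $p$, $A$ and $\eps$. We write $f \lesssim g$ if $f \ll_\eps T^\eps g$ for every $\eps > 0$. Norms in $L^p(\mathbb{R})$ are written $\|\cdot\|_{L^p}$, and $|E|$ is the Lebesgue measure of $E$. A \emph{weight} is a smooth function supported in a fixed compact subinterval of $(0, \infty)$.

\begin{lemma}\label{lindelof}
For $-1 \le \sigma \le 2$ and $|t| \ge 1$ we have $\zeta(\sigma + it) \ll_\eps |t|^{\max\{0, 1/2 - \sigma\} + \eps}$.
\end{lemma}
\begin{proof}
This follows from the Riemann Hypothesis \cite{Alp26}; see \cite[\S14.2]{Tit86}.
\end{proof}

\begin{lemma}\label{RS}
Let $a \ne 0, 1$ be a fixed real number, let $L, T \ge 1$ and suppose that $b_l \ll_\eps L^\eps$. Then
\[
\int_{z \asymp 1}\bigg|\sum_{l \asymp L}b_ll^{-1/2}e\big(Tz(l/L)^a\big)\bigg|^4\dd z \ll_\eps L^\eps\left(1 + \frac{L^2}T\right).
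\]
\end{lemma}
\begin{proof}
We may assume that $L < l \le 2L$ and $L \ge 2$. Robert and Sargos \cite[Thm.\ 2]{RS06} showed that the inequality $|l_1^a + l_2^a - l_3^a - l_4^a| \le \delta L^a$ has $O_\eps(L^{2 + \eps} + \delta L^{4 + \eps})$ solutions in this range. Majorise the range of integration by a Fej\'er kernel, expand, and take $\delta \asymp 1/T$.
\end{proof}

We also recall the stationary phase formula \cite[\S7.7]{Hor90}. Let $W$ be a weight. Suppose that, on a fixed open interval containing its support, $\psi$ has bounded derivatives and $-\psi'' \asymp 1$. Then for $Y \gg 1$,
\begin{equation}\label{stationary}
\int W(x)e(Y\psi(x))\dd x = \frac{W(x_0)\,e(Y\psi(x_0) - 1/8)}{|Y\psi''(x_0)|^{1/2}} + O(Y^{-3/2}),
\end{equation}
where $\psi'(x_0) = 0$; the main term is omitted if there is no such point. Here and in the next lemma, the implied constant depends linearly on bounds for finitely many derivatives of $W$.

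\begin{lemma}\label{poisson}
Let $W$ be a weight and $\gamma := (k - 1)k^{-\theta}$. Define the weight
\[
W^*(r) := e(-1/8)\,\theta^{1/2}(r/k)^{\theta/2}\,W\big((r/k)^\theta\big).
\]
Then for $L \ge 1$ and $Y \ge 0$,
\begin{multline*}
\sum_lW\Big(\frac lL\Big)e\big(Y(l/L)^{1/k}\big) = \sum_{h \ge 1}\Big(\frac Lh\Big)^{1/2}W^*\Big(\frac Y{hL}\Big)e\bigg(\gamma hL\Big(\frac Y{hL}\Big)^\theta\bigg)\\
+ O\big(L(1 + Y)^{-2} + (1 + Y)^{-1/2}\big).
\end{multline*}
\end{lemma}
\begin{proof}
By Poisson summation the left side is $L\sum_{h \in \mathbb{Z}}\int W(x)e(Yx^{1/k} - hLx)\dd x$. There are $O(Y/L)$ positive $h$ with $hL \asymp Y$, and to these we apply \eqref{stationary} with $x_0 = (Y/(khL))^\theta$. For all other $h$, integration by parts bounds the integral by $O((1 + Y + |h|L)^{-2})$.
\end{proof}

Write the functional equation as $\zeta(s) = \chi(s)\zeta(1 - s)$. For a bounded function $G$ on $[T/2, 2T]$, define
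\[
\F[G](v) := T^{1/2}\int_0^\infty\omega\Big(\frac tT\Big)\chi^k(\tfrac12 + it)G(t)\frac{e^{itv}}{\frac12 + it}\dd t,
\]
so that $F_T = \F[\zeta^k(\frac12 - it)]$. Since $|\chi(\frac12 + it)| = 1$, Plancherel's theorem and the triangle inequality give
\begin{equation}\label{plancherel}
\|\F[G]\|_{L^2} \ll \sup|G|,\qquad \|\F[G]\|_{L^\infty} \ll T^{1/2}\sup|G|.
\end{equation}
Let $K_T := \F[1]$, and note that $\F[n^{it}](v) = K_T(v + \log n)$.

\begin{lemma}\label{kernel}
Let $w = v - k\log T$ and
\[
U(w) := k^{-1/2}e^{i(k - 3)\pi/4}e^{-w/(2k)}\omega(2\pi e^{w/k}).
\]
Then $K_T(v) = U(w)e(ke^{v/k}) + O(T^{-1})$. If $|w|$ exceeds a suitable constant, then $K_T(v) \ll (T|w|)^{-A}$.
\end{lemma}
\begin{proof}
Put $t = Tx$. By Stirling's formula,
\[
K_T(v) = T^{1/2}e^{ik\pi/4}\int\frac{\omega(x)}{ix}\Big(1 + \frac{a_T(x)}T\Big)e(T\psi(x))\dd x,
\]
where $2\pi\psi(x) = x(w + k - k\log(x/2\pi))$, and $a_T$ and each of its derivatives are bounded on $[1/2, 2]$. For bounded $w$ apply \eqref{stationary} with $x_0 = 2\pi e^{w/k}$. For large $|w|$ we have $|\psi'| \asymp |w|$, and we integrate by parts repeatedly.
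\end{proof}

By a \emph{polynomial of length $L$} we mean a sum $P(t) = \sum_{l \asymp L}b_ll^{-1/2 + it}$ with $|b_l| \le d_k(l)$. Let $v_L := \log(T^k/L)$. We apply Lemma \ref{kernel} to each term, and separate the variables in $U(w + \log(l/L))$ by Fourier inversion. For a suitable constant $C$ this gives
\begin{equation}\label{FP}
\F[P](v_L + w) = \mathbf{1}_{|w| \le C}\int\widehat U(\tau)e(\tau w)S_\tau(ke^{w/k})\dd\tau + O\bigg(\frac{L^{1/2 + \eps}}{T(1 + |w|)^2}\bigg),
\end{equation}
where $\widehat U$ decays rapidly and
\[
S_\tau(z) := \sum_{l \asymp L}b_ll^{-1/2}(l/L)^{2\pi i\tau}e\big(Tz(l/L)^{1/k}\big).
\]
Hence, by Minkowski's inequality and Lemma \ref{RS},
\begin{equation}\label{short}
\|\F[P]\|_{L^4}^4 \ll L^\eps\left(1 + \frac{L^2}T\right).
\end{equation}

Finally, let $H, H_1, \ldots, H_k$ always denote powers of $2$ in $[1, 2T^2)$, and put
\[
D_H(t) := \sum_n\omega(n/H)n^{-1/2 + it}.
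\]
For $j \le k$, the product $D_{H_1}\cdots D_{H_j}$ is a polynomial of length $H_1\cdots H_j$.

\begin{lemma}\label{decomposition}
We have $D_H(t) \lesssim 1$ for $T/4 \le t \le 4T$. For $\log X \le v \le \log 2X$,
\begin{equation}\label{pieces}
F_T(v) = \sum_{H_1\cdots H_k \asymp T^k/X}\F[D_{H_1}\cdots D_{H_k}](v) + O(X^{-A}).
\end{equation}
If $N \le T^{1/2}$, then in the same range
\begin{equation}\label{voronoi_piece}
F_T(v) = \sum_{n \asymp T^k/X}d_k(n)n^{-1/2}K_T(v + \log n) + O(X^{-A}),
\end{equation}
and $I_4 \ll N^\eps$. In all cases $I_2 \ll N^\eps$.
\end{lemma}
\begin{proof}
With a tilde denoting the Mellin transform,
\[
D_H(t) = \frac1{2\pi i}\int_{(1)}\zeta(\tfrac12 - it + s)\widetilde\omega(s)H^s\dd s.
\]
Move the contour to $\Re s = 0$. The residue at $s = \frac12 + it$ is $O(T^{-A})$, so Lemma \ref{lindelof} gives the first claim.

Next, $\sum_H\omega(n/H) = \Omega(n/H^*)$, where $H^* \ge T^2$ is the largest value of $H$. We use the same integral with $\widetilde\Omega$ and $H^*$, and move the contour to $\Re s = -A$. Since $\widetilde\Omega$ has residue $1$ at its only pole $s = 0$, we obtain
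\[
\zeta(\tfrac12 - it) = \sum_HD_H(t) + O(T^{-A}).
\]
Raise this to the $k$th power and apply $\F$. By Lemma \ref{kernel}, only the terms with $n \asymp T^k/X$ are not negligible. This proves \eqref{pieces}. It also proves \eqref{voronoi_piece}, because the $n$th coefficient of $(\sum_HD_H)^k$ is $d_k(n)$ for $n \le T^2$.

If $N \le T^{1/2}$, the bounds for $I_4$ and $I_2$ now follow from \eqref{short}. Otherwise $T^\eps \le N^{2\eps}$, and the bound for $I_2$ follows from \eqref{plancherel} and Lemma \ref{lindelof}.
\end{proof}

\section{Proof of Theorem \ref{general}}
In this section $T$ runs over the numbers $X, X/2, X/4, \ldots$ which are at least $X^{3/(4k)}$.

\begin{lemma}\label{perron}
For $X \le y \le 2X$,
\[
\Delta_k(y) = \frac{y^{1/2}}\pi\,\Re\sum_TT^{-1/2}F_T(\log y) + O\big(X^{1/2 - 3/(4k) + \eps}\big).
\]
\end{lemma}
\begin{proof}
Let
\[
J(Y) := \frac1{2\pi i}\int_{1/2 - iY}^{1/2 + iY}\zeta^k(s)\frac{y^s}s\dd s.
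\]
For $Y \asymp X$, Perron's formula and Lemma \ref{lindelof} give $\Delta_k(y) = J(Y) + O(X^\eps)$. For $Y \asymp X^{3/(4k)}$ we move the segment to $\Re s = -1$. The pole at $s = 0$, the new vertical segment and the horizontal segments contribute $O(1)$, $O(X^{1/8 + \eps})$ and $O(X^{1/2 + \eps}/Y)$ respectively. So $J(Y) \ll X^{1/2 - 3/(4k) + \eps}$ for such $Y$.

Let $T_*$ be the least value of $T$. For $1 \le u \le 2$ we have shown that
\[
\Delta_k(y) = J(uX) - J(uT_*/2) + O\big(X^{1/2 - 3/(4k) + \eps}\big).
\]
Integrating against $-\Omega'(u)\dd u$ replaces the sharp cutoffs by $\Omega(|t|/X) - \Omega(2|t|/T_*)$, which equals $\sum_T\omega(|t|/T)$.
\end{proof}

\subsection{Bounds on $\beta_k(p)$}
Let $2 \le p \le 2k/(k - 1/B)$. Then $p \le 4$, since $B \ge 2/k$, and
\[
\eta := \frac1{2k} - B\Big(\frac12 - \frac1p\Big) \ge 0.
\]
If $T^k/X$ is smaller than a suitable constant, the sum in \eqref{pieces} is empty and $F_T$ is negligible. For the other $T$ we have $T \asymp (NX)^{1/k}$. H\"older's inequality gives $I_p \le I_2^{2 - p/2}I_4^{p/2 - 1}$, whence
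\begin{equation}\label{dyadic}
T^{-1/2}I_p^{1/p} \ll X^{-1/(2k)}N^{-\eta + \eps}.
\end{equation}
We sum over $T$ by Lemma \ref{perron} and Minkowski's inequality, and then over $X = x/2, x/4, \ldots$. This gives $\beta_k(p) \le 1/2 - 1/(2k)$, and \eqref{conjecture} follows.

\subsection{The asymptotic formula}
Now suppose that $\eta > 0$. Following Heath-Brown \cite{HB92}, we approximate $\Delta_k(y)$ by a fixed section of the Voronoi series, namely $V_Z(y) := y^{1/2 - 1/(2k)}\Theta_Z(y^{1/k})$, where $Z \ge 1$ and
\[
\Theta_Z(u) := \frac1{\pi\sqrt k}\sum_{n \le Z}\frac{d_k(n)}{n^{1/2 + 1/(2k)}}\cos\Big(2\pi kn^{1/k}u + \frac{(k - 3)\pi}4\Big).
\]
Let $X$ be large in terms of $Z$, and let $X \le y \le 2X$. For $n \le Z$ we have $\sum_T\omega(2\pi(ny)^{1/k}/T) = 1$, so Lemma \ref{kernel} gives
\[
\sum_TT^{-1/2}K_T(\log ny) = \frac{e^{i(k - 3)\pi/4}\,e(k(ny)^{1/k})}{\sqrt k\,(ny)^{1/(2k)}} + O\big(X^{-3/(2k)}\big).
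\]
Hence Lemma \ref{perron} remains true with $\Delta_k - V_Z$ in place of $\Delta_k$, and
\[
F_T^*(v) := F_T(v) - \sum_{n \le Z}d_k(n)n^{-1/2}K_T(v + \log n)
\]
in place of $F_T(v)$.

Let $c$ be a small positive constant. If $T^k/X \le cZ$, then $F_T^*$ is negligible by \eqref{voronoi_piece} and Lemma \ref{kernel}. If $T^k/X \ge Z/c$, then $F_T^* - F_T$ is negligible. In the remaining range $F_T^* = \F[P] + O(X^{-A})$ for a polynomial $P$ of length $N \le T^{1/2}$, and \eqref{short} applies. Thus $F_T^*$ satisfies \eqref{dyadic} whenever $T^k/X > cZ$. Summing the geometric series, and then summing over $X$, we find that
\begin{equation}\label{approximation}
\limsup_{x \to \infty}x^{-1/2 + 1/(2k)}\|\Delta_k(x) - V_Z(x)\|_p \ll Z^{-\eta/2}.
\end{equation}

The function $|\Theta_Z|^p$ is uniformly almost periodic, so it has a mean value. By partial integration, $x^{-1/2 + 1/(2k)}\|V_Z(x)\|_p$ tends to a limit. Letting $Z \to \infty$ in \eqref{approximation}, we see that $x^{-1/2 + 1/(2k)}\|\Delta_k(x)\|_p$ tends to a finite limit $C_{k, p}$. The mean value of $\Theta_Z^2$ is positive and non-decreasing in $Z$, so $C_{k, p} \ge C_{k, 2} > 0$. This proves Theorem \ref{general}.

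\subsection{Deduction of Theorem \ref{main} and Corollary \ref{third}}
By Theorem \ref{fourth}, which is proved in the next section, we may take $B = 7/10$ in Theorem \ref{general}, and $B = 2/3$ when $k = 3$. This gives the first part of Theorem \ref{main}.

For $k \ge 4$ and $T^k \gg X$, Theorem \ref{fourth} also gives
\[
T^{-2}I_4 \ll X^\eps\min\{T^{(2k - 8)/5}X^{-2/5}, T^{-1}\} \le X^{-1/(k - 3/2) + \eps}.
\]
Indeed, the first entry is non-decreasing in $T$, the second is decreasing, and they agree at $T = X^{1/(k - 3/2)}$. Lemma \ref{perron} now yields \eqref{large_p} for $p = 4$. The case $p > 4$ follows from this and $\alpha_k \le 1/2$.

For $k = 3, 4$ we may take $p = 3$ in \eqref{approximation}. The mean value of $\Theta_Z^3$ is
\[
\frac34(\pi\sqrt k)^{-3}\cos\Big(\frac{(k - 3)\pi}4\Big)S_k(Z),
\]
where $S_k(Z)$ is the part of $S_k$ with $n_1, n_2, n_3 \le Z$. These mean values are bounded, by \eqref{asymptotic} and \eqref{approximation}, so $S_k$ converges. Also $S_k > 0$, since $(1, 1, 2^k)$ contributes to it. By H\"older's inequality and \eqref{approximation},
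\[
\limsup_{x \to \infty}x^{-(5k - 3)/(2k)}\int_1^x|\Delta_k^3(y) - V_Z^3(y)|\dd y \ll Z^{-\eta/2}.
\]
We evaluate $\int_1^xV_Z^3(y)\dd y$ by partial integration and let $Z \to \infty$ to obtain Corollary \ref{third}.

\section{Proof of Theorem \ref{fourth}}
By Lemma \ref{decomposition} we may assume that $N > T^{1/2}$, so that factors $T^\eps$ are harmless. It is then enough to treat one term
\[
F := \F[D_{H_1}\cdots D_{H_k}]
\]
of \eqref{pieces}. From now on $N$ denotes $H_1\cdots H_k$, which changes it by a bounded factor. By \eqref{plancherel} and Lemma \ref{decomposition},
\begin{equation}\label{basic}
\|F\|_{L^2} \lesssim 1,\qquad \|F\|_{L^\infty}^2 \lesssim T,\qquad \|F\|_{L^4}^4 \lesssim T.
\end{equation}

A \emph{splitting} is a factorisation $D_{H_1}\cdots D_{H_k} = QP$ obtained by dividing the $k$ factors into two groups. We write
\[
Q(t) = \sum_{m \asymp M}a_mm^{-1/2 + it},\qquad P(t) = \sum_{l \asymp L}b_ll^{-1/2 + it},\qquad ML = N.
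\]
Let $\omega_1$ be a weight supported in $[1/4, 4]$ and equal to $1$ on $[1/2, 2]$. Put $\kappa(v) := (2\pi)^{-1}\int\omega_1(t/T)e^{itv}\dd t$, so that $\|\kappa\|_{L^1} \ll 1$. The operator
\[
\mathcal{Q}f(v) := \sum_{m \asymp M}a_mm^{-1/2}(\kappa * f)(v + \log m)
\]
is the Fourier multiplier with symbol $\omega_1(t/T)Q(t) \lesssim 1$. Therefore
\begin{equation}\label{multiplier}
F = \mathcal{Q}\F[P],\qquad \|\mathcal{Q}\|_{L^2 \to L^2} \lesssim 1,\qquad \|\mathcal{Q}\|_{L^\infty \to L^\infty} \lesssim M^{1/2}.
\end{equation}

\begin{lemma}\label{interpolation}
For every splitting,
\begin{equation}\label{two}
\|F\|_{L^4}^4 \lesssim \frac NL + \frac{NL}T.
\end{equation}
Moreover, for each $i$,
\begin{equation}\label{one}
\|F\|_{L^4}^4 \lesssim \frac N{H_i}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{multiplier} and the Riesz--Thorin theorem, $\|F\|_{L^4}^4 \lesssim M\|\F[P]\|_{L^4}^4$. So \eqref{two} follows from \eqref{short}.

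For \eqref{one} we must show that $\|\F[D_H]\|_{L^4} \lesssim 1$. If $H \le T^{1/2}$, this is again \eqref{short}. Otherwise put $H' := T/H < T^{1/2}$, and apply Lemma \ref{poisson} to the sum $S_\tau$ in \eqref{FP}, with $W_\tau(x) = \omega(x)x^{-1/2 + 2\pi i\tau}$. For $z \asymp 1$ we get
\[
S_\tau(z) = \sum_{h \asymp H'}h^{-1/2}W_\tau^*(zH'/h)\,e\big(\gamma Tz^\theta(h/H')^{1 - \theta}\big) + O\big((1 + |\tau|)^{O(1)}\big).
\]
If $H' < 1$, the sum is bounded. If $H' \ge 1$, we remove $W_\tau^*$ by Mellin inversion and apply Lemma \ref{RS} with $a = 1 - \theta$, in the variable $\gamma z^\theta$. In both cases $\int_{z \asymp 1}|S_\tau(z)|^4\dd z \lesssim (1 + |\tau|)^{O(1)}$. Since $\widehat U$ decays rapidly and $H < 2T^2$, the claim follows from \eqref{FP}.
\end{proof}

Lemma \ref{interpolation} is weakest when there are four factors of similar length, and for that case we need a large values estimate. Its proof begins with the Hal\'asz--Montgomery method \cite{Mon71} and Huxley's subdivision \cite{Hux72}. As in the work of de Faveri and Pandey \cite{dFP26} on square-root phases, we then keep the oscillation produced by Poisson summation. We exploit it by a second differencing, of the kind used for bilinear monomial sums in \cite{FI89, SW00}. The $L^2$ bound in \eqref{multiplier} controls the diagonal terms at both stages, whatever the shape of the set of large values.

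\begin{lemma}\label{large_values}
Suppose that $N \ge T$, and take a splitting with $L \ge T^{1/2}$. Let $\lambda \ge 1$, let $E$ be a measurable set on which $|F|^2 \ge \lambda$, and put $\phi := \lambda|E|$. Then
\begin{equation}\label{LV1}
\phi \lesssim \frac LT + \frac{MN}{\lambda^2}
\end{equation}
and
\begin{equation}\label{LV2}
\phi \lesssim \frac LT + \frac M\lambda + \frac{T^3M}{\lambda^4} + \frac{TMN^{1/2}}{\lambda^{5/2}}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $|E| > 0$. Note that $\phi \lesssim 1$ by \eqref{basic}. Fix a weight $W \ge 0$ with $W(m/M) = W(l/L) = 1$ for all $m$ and $l$ occurring in $Q$ and $P$.

\emph{Step 1: duality.} Let $c := \mathbf{1}_E\overline F/|F|$, and let $f$ be the image of $c$ under the transpose of $\mathcal{Q}$. Explicitly,
\[
f(v) = \sum_{m \asymp M}a_mm^{-1/2}c_1(v - \log m),\qquad c_1(v) := \int c(v')\kappa(v' - v)\dd v'.
\]
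Then $\|c_1\|_{L^1} \ll |E|$, and by \eqref{multiplier},
\[
\|f\|_{L^2}^2 \lesssim |E|,\qquad \lambda^{1/2}|E| \le \int c(v)F(v)\dd v = \int f(v)\F[P](v)\dd v.
\]
Insert \eqref{FP} and substitute $z = ke^{w/k}$. For some $\tau$ we obtain
\begin{equation}\label{dual}
\lambda|E|^2 \lesssim \frac{L|E|}{T^2} + \bigg|\int g(z)S_\tau(z)\dd z\bigg|^2,
\end{equation}
where $g(z)\dd z = \mathbf{1}_{|w| \le C}\,e(\tau w)f(v_L + w)\dd w$. The function $g$ is supported on $z \asymp 1$ and satisfies
\begin{equation}\label{g}
\|g\|_{L^2}^2 \lesssim |E|,\qquad |g(z)|\dd z \lesssim M^{-1/2}\dd\nu(z),
\end{equation}
where the positive measure $\nu$ is defined by
\[
\int\Phi\dd\nu := \int\sum_mW(m/M)\,\Phi\big(u(m/M)^{1/k}\big)\dd\rho(u).
\]
Here $\rho$ is the image of $|c_1(v)|\dd v$ under $v \mapsto u = k(Me^{v - v_L})^{1/k}$, restricted to the range $u \asymp 1$ which can contribute to $g$. Its total mass is $O(|E|)$. Counting the integers $m$ for each fixed $u$, we see that $\nu(\mathbb{R}) \ll M|E|$, and that $\nu(J) \ll M|J||E|$ for every interval $J$ with $|J| \gg 1/M$. Hence, for disjoint intervals $J$ of common length $\ell \gg 1/M$,
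\begin{equation}\label{pairs}
\sum_J\bigg(\int_J|g(z)|\dd z\bigg)^2 \lesssim M^{-1}\sum_J\nu(J)^2 \ll M\ell|E|^2.
\end{equation}

\emph{Step 2: summation over $l$.} Let $L \le T_0 \le T$, and cover the support of $g$ by $O(T/T_0)$ disjoint intervals $I$ of length $T_0/T$. By the Cauchy--Schwarz inequality,
\[
\bigg|\int gS_\tau\bigg|^2 \lesssim \frac T{T_0}\sum_I\iint_{I^2}g(z)\overline{g(z')}\sum_lW(l/L)e\big(T(z - z')(l/L)^{1/k}\big)\dd z\dd z'.
\]
By conjugate symmetry it suffices to consider $z > z'$, and there we apply Lemma \ref{poisson}. Its error term has integral $O(L + T_0^{1/2}) = O(L)$ over $0 \le Y \le T_0$. Using $2|g(z)g(z')| \le |g(z)|^2 + |g(z')|^2$ and \eqref{g}, we see that it contributes $\lesssim L|E|/T_0$. The main term involves only $h \ll T_0/L$, and the sum of $(L/h)^{1/2}$ over these $h$ is $O(T_0^{1/2})$. Thus, for some $Y$ with $L \le Y \ll T_0$, \eqref{dual} becomes
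\begin{equation}\label{first}
\lambda|E|^2 \lesssim \frac{L|E|}{T_0} + \frac T{T_0^{1/2}}|\mathcal{B}|,\qquad \mathcal{B} := \sum_I\iint_{I^2}g(z)\overline{g(z')}\Gamma(z - z')\dd z\dd z',
\end{equation}
where
\[
\Gamma(z) := W^*(Tz/Y)\,e\big(\gamma Y(Tz/Y)^\theta\big)\quad(z > 0),\qquad \Gamma(z) := 0\quad(z \le 0).
\]
Since $T_0/T \ge L/T \ge 1/M$, \eqref{pairs} gives $\mathcal{B} \lesssim MT_0|E|^2/T$. Dividing \eqref{first} by $|E|$, we get
\begin{equation}\label{bound1}
\phi \lesssim \frac L{T_0} + \frac{\phi MT_0^{1/2}}\lambda.
\end{equation}

\emph{Step 3: summation over $m$.} Let $R := MY/T$, so that $1 \le R \ll M$. We claim that for all real $z', z''$, with $\delta := T|z' - z''|$,
\begin{equation}\label{correlation}
\int\Gamma(z - z')\overline{\Gamma(z - z'')}\dd\nu(z) \ll |E|\Big(\frac R{1 + \delta} + \delta^{1/2}\Big).
\end{equation}
We may assume that $z'' \ge z'$. Fix $u \asymp 1$, and put
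\[
r(m) := \frac TY\big(u(m/M)^{1/k} - z'\big),\qquad s := \frac\delta Y,\qquad \Psi(r) := r^\theta - (r - s)^\theta.
\]
We must estimate
\[
\Sigma := \sum_mW(m/M)W^*(r(m))\overline{W^*(r(m) - s)}\,e(\psi(m)),\qquad \psi(m) := \gamma Y\Psi(r(m)).
\]
For $m \asymp M$ we have $r' \asymp R^{-1}$ and $0 < -r'' \ll (RM)^{-1} \ll R^{-2}$. So the sum runs over an interval of length $O(R)$, on which $r \asymp 1$ and $r - s \asymp 1$, and the amplitude has total variation $O(1)$. In particular $\Sigma \ll R$.

Let $\delta > 0$. As $1 < \theta < 2$, the mean value theorem gives $\Psi' \asymp s$ and $-\Psi'' \asymp s$, both quantities being positive. Thus both terms of $\psi'' = \gamma Y(\Psi''r'^2 + \Psi'r'')$ are negative, and
\[
\psi' \asymp \delta/R,\qquad -\psi'' \asymp \delta/R^2.
\]
If $\delta/R$ is smaller than a suitable constant, the Kusmin--Landau inequality \cite[Thm.\ 2.1]{GK91} and partial summation give $\Sigma \ll R/\delta$. Otherwise the second derivative test \cite[Thm.\ 2.2]{GK91} gives $\Sigma \ll \delta^{1/2} + R\delta^{-1/2} \ll \delta^{1/2}$. Integrating with respect to $\rho$ proves \eqref{correlation}.

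Now let $T/M \le T_1 \le T_0$, and divide each $I$ into $\lceil T_0/T_1\rceil$ equal intervals $J$, which have length $\asymp T_1/T$. By \eqref{g},
\[
\mathcal{B} \lesssim M^{-1/2}\sum_I\sum_{J \subset I}\int_I\bigg|\int_J\overline{g(z')}\Gamma(z - z')\dd z'\bigg|\dd\nu(z).
\]
We have $\sum_I\sum_{J \subset I}\nu(I) \ll M|E|T_0/T_1$. Apply the Cauchy--Schwarz inequality, extend the integral over $z$ to $\mathbb{R}$, expand the square and use \eqref{correlation}. This yields
\[
|\mathcal{B}|^2 \lesssim \frac{T_0|E|^2}{T_1}\sum_J\iint_{J^2}|g(z')g(z'')|\Big(\frac R{1 + T|z' - z''|} + T_1^{1/2}\Big)\dd z'\dd z''.
\]
We bound the first part by the $L^2$ estimate in \eqref{g}, and the second by \eqref{pairs}. Since $R \ll MT_0/T$,
\[
|\mathcal{B}|^2 \lesssim \frac{T_0|E|^2}{T_1}\bigg(\frac{MT_0|E|}{T^2} + \frac{MT_1^{3/2}|E|^2}T\bigg).
\]
Substituting this into \eqref{first}, we arrive at
\begin{equation}\label{bound2}
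\phi^2 \lesssim \frac{L^2}{T_0^2} + \frac{\phi MT_0}{\lambda T_1} + \frac{\phi^2TMT_1^{1/2}}{\lambda^2}.
\end{equation}

\emph{Step 4: choice of parameters.} Fix a small $\eta > 0$ and let $T$ be large. We prove \eqref{LV1} and \eqref{LV2} with an extra factor $T^\eta$, which suffices. We may assume that $\phi > T^\eta L/T$. Then $T_0 := T^\eta L/\phi$ lies in $[L, T]$. The first term on the right of \eqref{bound1} is $T^{-\eta}\phi$ and can be absorbed into the left side. Hence $\lambda^2 \lesssim M^2T_0 = T^\eta MN/\phi$, which gives \eqref{LV1}.

For \eqref{LV2} we keep this $T_0$ and take
\[
T_1 := \max\Big\{\frac TM, \frac{T^{2\eta}N}{\phi^2\lambda}\Big\}.
\]
Note that $T/M \le L \le T_0$. So if $T_1 > T_0$, then $\phi < T^\eta M/\lambda$ and we are done. Otherwise \eqref{bound2} applies, and its first two terms are at most $T^{-\eta}\phi^2$ each. Hence $\lambda^4 \lesssim T^2M^2T_1$. If $T_1 = T/M$, this gives $\phi \lesssim 1 \lesssim T^3M/\lambda^4$. In the other case it gives $\phi^2\lambda^5 \lesssim T^{2 + 2\eta}M^2N$. This proves \eqref{LV2}.
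\end{proof}

\subsection{Bounds on the fourth moment}
If $k = 3$, then some $H_i$ is at least $N^{1/3}$, and \eqref{one} gives the last claim of Theorem \ref{fourth}. In view of \eqref{basic}, it remains to prove for all $k \ge 3$ that
\[
\|F\|_{L^4}^4 \lesssim \Lambda := \min\{N^{7/10}, (TN)^{2/5}\}.
\]
If $N > T^{3/2}$, then $\Lambda > T$ and \eqref{basic} suffices. So let $N \le T^{3/2}$, in which case $\Lambda \ge N^{2/3}$. By \eqref{one} we may assume that
\begin{equation}\label{small}
H_i < N/\Lambda \le N^{1/3}\qquad(1 \le i \le k).
\end{equation}
Let $E := \{v : \lambda \le |F(v)|^2 < 2\lambda\}$ and $\phi := \lambda|E|$. By \eqref{basic} and a dyadic division, it is enough to show that $\phi\lambda \lesssim \Lambda$ for $1 \le \lambda \lesssim T$.

We first reduce to the case
\begin{equation}\label{reduction}
N \ge T,\qquad \phi \lesssim \phi_0 := \min\{1, N^{3/4}/T\}.
\end{equation}
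This is automatic if $N \ge T^{4/3}$, so suppose that $N < T^{4/3}$. Then $\Lambda = N^{7/10}$ and every $H_i < N^{3/10}$. Regard each $D_{H_i}$ as a block, and repeatedly merge any two blocks whose lengths have product less than $N^{3/10}$. At the end every block has length less than $N^{3/10}$, so there are at least four blocks, and any two lengths have product at least $N^{3/10}$.

If two of the lengths have product $L \le TN^{-3/10}$, then \eqref{two} gives $\|F\|_{L^4}^4 \lesssim N^{7/10}$. This always happens when there are five or more blocks, since the two smallest lengths then have product at most $N^{2/5} \le TN^{-3/10}$.

We are left with exactly four blocks, any two of whose lengths have product greater than $TN^{-3/10} > T^{1/2}$. In particular $N > T$. Let $Q$ be the longest block, so that $M < N^{3/10}$ and $T^{1/2} < L \le N^{3/4}$. By \eqref{LV1},
\[
\phi \lesssim \frac{N^{3/4}}T + \frac{N^{13/10}}{\lambda^2}.
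\]
If the second term is the larger, then $(\phi\lambda)^2 \lesssim \phi\lambda^2 \lesssim N^{13/10} \le \Lambda^2$ and we are done. Otherwise \eqref{reduction} holds.

Now assume \eqref{reduction}. By \eqref{small}, some partial product $H_1\cdots H_j$ lies in $[N^{1/3}, N^{2/3}]$. Hence there is a splitting with $M \le N^{1/2} \le L \le N^{2/3}$. We apply \eqref{LV2} to it, and distinguish cases according to the largest term on the right.
\begin{enumerate}[label=(\roman*)]
\item If it is one of the first two terms, then $\phi\lambda \lesssim L + M \ll N^{2/3} \le \Lambda$, since $\lambda \lesssim T$.
\item If it is the third, then
\[
(\phi\lambda)^4 \lesssim \phi_0^3T^3N^{1/2} = \min\{N^{11/4}, T^3N^{1/2}\} \le \Lambda^4.
\]
Here we use $N^{11/4} \le N^{14/5}$ when $N \le T^{4/3}$, and $T^3N^{1/2} \le (TN)^{8/5}$ when $N \ge T^{4/3}$.
\item If it is the fourth, then $\phi^2\lambda^5 \lesssim T^2N^2$. As $\phi^3 \lesssim \phi_0^2$, we get
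\[
(\phi\lambda)^5 \lesssim \phi_0^2T^2N^2 = \min\{N^{7/2}, T^2N^2\} = \Lambda^5.
\]
\end{enumerate}
This completes the proof of Theorem \ref{fourth}.

\begin{remark}
The exponent $7/10$ is determined by four factors of length $T^{1/3}$. Any three of them have total length $T$, so \eqref{LV1} gives nothing for that splitting, and the gain over $3/4$ comes entirely from \eqref{correlation}.
\end{remark}

\end{document}
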